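\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\n}{\mathbf n}
\newcommand{\db}{\bar\partial}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Bernstein-type inequalities for rational functions\\ with arbitrary poles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Bernstein-type inequality of Kalmykov, Nagy and Totik is proved with no
restriction on the poles, on every compact set that is a $C^{1+\alpha}$ arc near
the point considered. If $M$ is the main term, given by normal derivatives of
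Green's functions, then the remainder is $O(M^{1-\alpha})$, $O(\log M)$ and $O(1)$
for smoothness $C^{1+\alpha}$, $C^2$ and $C^{2+\alpha}$, respectively, and none of
these orders can be lowered. On a $C^2$ curve or arc with the poles kept away from
it, the best Bernstein factor is $M+O(1)$. The conjectured Bernstein and Markov
inequalities for systems of Jordan arcs and curves are also obtained.
\end{abstract}

\tableofcontents

\section{Introduction}

For a polynomial $P_n$ of degree $n$ with $|P_n|\le1$ on $[-1,1]$, the inequalities
of Bernstein and Markov give
\[
|P_n'(x)|\le \frac n{\sqrt{1-x^2}}\qquad\mbox{and}\qquad |P_n'(x)|\le n^2,
\qquad -1<x<1 .
\]
The model result for rational functions is due to Borwein and Erd\'elyi \cite{BE}
(see also Levin \cite{Levin} and Li, Mohapatra and Rodriguez \cite{LMR}): if
$|R|\le1$ on the unit circle and $a$ runs through the poles of $R$, then
\begin{equation}\label{BE}
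|R'(z)|\le\max\Bigg(\sum_{|a|>1}\frac{|a|^2-1}{|a-z|^2},\
\sum_{|a|<1}\frac{1-|a|^2}{|a-z|^2}\Bigg),\qquad |z|=1.
\end{equation}
Here the poles may lie anywhere off the circle. For subsets of a line or a circle
see \cite{DK}, \cite{Luk}.

The terms in (\ref{BE}) are normal derivatives of Green's functions. Kalmykov, Nagy
and Totik \cite{KNT} showed that, read in this way, (\ref{BE}) holds on a $C^2$
Jordan curve or arc up to a factor $1+o(1)$, provided that the poles stay in a fixed
closed set disjoint from the curve. They also found the matching Markov-type
inequality. The polynomial case had been treated in \cite{KN}, \cite{NT},
\cite{Totik}. To our knowledge \cite{KNT} is still the strongest result of this
kind. It does not allow the poles to approach the curve, it gives no rate for the
$o(1)$, and it concerns a single curve or arc. For several arcs even the polynomial
inequalities are listed as open in the later survey \cite[Problems 3 and 5]{survey}.
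Local Bernstein inequalities on the real line are studied by Andrievskii \cite{And}
and, for functions that are analytic in a rectangle and real on its base, by Tao
\cite{Tao}.

In this paper we remove the condition on the poles and all global conditions on the
set, and we find the exact order of the remainder. It is natural to hope that on a
$C^2$ curve (\ref{BE}) holds for all rational functions up to an additive constant.
This turns out to be false, by a logarithm. It becomes true if the curve is slightly
smoother, or if the poles avoid a neighborhood of the point considered.

The facts that we use from potential theory and conformal mapping can be found in
\cite{Pom} and \cite{Ran}.

\section{Results}

Let $p=k+\alpha>1$ with an integer $k$ and $0<\alpha\le1$. We call a Jordan arc or
curve {\it $p$-smooth} if the $k$-th derivative of its arc length parametrization is
in ${\rm Lip}\,\alpha$. In particular, $C^2$ curves are $2$-smooth. Let
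$E\subset\C$ be compact. We say that $z_0$ is a {\it $p$-smooth point} of $E$ if
near $z_0$ the set $E$ coincides with a $p$-smooth arc having $z_0$ as an inner
point. A {\it $p$-smooth endpoint} is defined in the same way. Nothing is assumed
about the rest of $E$.

Let $g(z,a)$ be the Green's function of the component of $\overline\C\setminus E$
that contains $a$, extended by $0$ outside that component. If $A$ is a finite system
of points of $\overline\C\setminus E$, repetitions allowed, then $\cR(A)$ denotes
the space of rational functions whose poles, counted with multiplicity, are among
the points of $A$. At a smooth point $z_0$ with unit normals $\n_\pm$ put
\[
M_\pm=\sum_{a\in A}\frac{\partial g(z_0,a)}{\partial\n_\pm},\qquad
M=M(A)=\max(M_+,M_-).
\]
For a Jordan curve or arc, $M$ is the factor in \cite[Theorems 2.1 and 2.4]{KNT}.
Finally, let $\|\cdot\|_E$ be the supremum norm, and set
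\[
\rho_p(M)=\begin{cases}(1+M)^{2-p},&1<p<2,\\ \log(2+M),&p=2,\\ 1,&p>2.\end{cases}
\]

Our main result is the following.

\begin{thm}\label{thmain}
Let $z_0$ be a $p$-smooth point of the compact set $E$, $p>1$. There is a constant
$C$ such that for every $A$ and every $R\in\cR(A)$
\begin{equation}\label{main}
|R'(z_0)|\le\big(M+C\rho_p(M)\big)\|R\|_E .
\end{equation}
The same $C$ can be used for all $z_0$ in a compact set of $p$-smooth points.
\end{thm}

The degree of $R$ does not enter, and $\rho_p(M)=o(M)$. We shall prove the stronger
inequality
\begin{equation}\label{strong}
\Big|\n_+R'(z_0)-\frac{M_+-M_-}2R(z_0)\Big|\le
\Big(\frac{M_++M_-}2+C\rho_p(M)\Big)\|R\|_E,
\end{equation}
where $\n_+$ is regarded as a complex number.

The logarithm at $p=2$ is caused only by poles close to $z_0$.

\begin{thm}\label{thaway}
Let $z_0$ be a $2$-smooth point of $E$. For systems $A$ lying outside a fixed
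neighborhood of $z_0$ we have
\[
|R'(z_0)|\le(M+C)\|R\|_E,\qquad R\in\cR(A),
\]
where $C$ is independent of $A$ and $R$, and is locally uniform in $z_0$.
\end{thm}

To discuss sharpness we introduce the best Bernstein factor
\[
\cB(A)=\sup\{|R'(z_0)|:\ R\in\cR(A),\ \|R\|_E\le1\}.
\]

\begin{thm}\label{thlow}
Let $z_0$ be a $p$-smooth point of $E$, $p>1$, and let
$Z\subset\overline\C\setminus E$ be a fixed closed set.
\begin{itemize}
\item[\rm(a)] If $E$ is a $2$-smooth Jordan curve or arc, then $\cB(A)=M(A)+O(1)$
for $A\subset Z$.
\item[\rm(b)] For any $E$ we have $\cB(A)/M(A)\to1$ as $M(A)\to\infty$, $A\subset Z$.
\item[\rm(c)] If $E$ is a $p$-smooth Jordan curve, then $\cB(A)/M(A)\to1$ as
$M(A)\to\infty$, with no restriction on $A$.
\end{itemize}
\end{thm}

Part (a) covers the setting of \cite{KNT}. There the error for $n$ poles is $o(n)$,
and the lower bound uses $o(n)$ additional poles. For polynomials on a union of
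$C^2$ arcs the lower bound in (b) is \cite[Theorem 2]{KN}.

The next theorem shows that the order of the remainder in (\ref{main}) is the best
possible for every $p$.

\begin{thm}\label{threm}
{\rm(a)} For every $1<p\le2$ there are a $p$-smooth Jordan curve, a point $z_0$ on
it, a $c>0$ and systems $A_n$ such that $M(A_n)\to\infty$ and
\[
\cB(A_n)\ge M(A_n)+c\rho_p(M(A_n)).
\]
If $\tau(M)=o(\log M)$ is a given positive function, then the same holds on some
$C^2$ Jordan curve with $\tau$ in place of $\rho_p$.

{\rm(b)} Let $E$ be an analytic Jordan curve other than a circle, let $z_0\in E$, and
let $a_\pm$ be points on the two sides of $E$. There are a $c>0$ and systems $A_n$,
consisting of copies of $a_+$ and $a_-$, such that $M(A_n)\to\infty$ and
$\cB(A_n)\ge M(A_n)+c$.
\end{thm}

We turn to higher derivatives and endpoints. At a $p$-smooth endpoint $z_0$ put, as
in \cite{KNT},
\[
\Omega_a(z_0)=\lim_{z\to z_0,\ z\in E}\sqrt{|z-z_0|}\,
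\frac{\partial g(z,a)}{\partial\n_\pm},\qquad \Omega=\sum_{a\in A}\Omega_a(z_0).
\]
The existence of the limit and its independence of the sign are shown in
Section \ref{sMarkov}.

\begin{thm}\label{thMarkov}
Fix $p>1$ and $k\ge1$. Let $A$ lie outside a fixed neighborhood of $z_0$, and let
$R\in\cR(A)$. If $z_0$ is a $p$-smooth point of $E$, then
$|R^{(k)}(z_0)|\le(1+o(1))M^k\|R\|_E$ as $M\to\infty$. If $z_0$ is a $p$-smooth
endpoint, then it has a neighborhood $U$ such that
\begin{equation}\label{Markov}
\|R^{(k)}\|_{E\cap U}\le(1+o(1))\frac{2^k}{(2k-1)!!}\,\Omega^{2k}\|R\|_E
\qquad\mbox{as }\Omega\to\infty .
\end{equation}
For systems $A$ in a fixed closed set $Z\subset\overline\C\setminus E$ both bounds
are asymptotically attained.
\end{thm}

With all poles at infinity, Theorems \ref{thaway} and \ref{thMarkov} answer Problems
3 and 5 of \cite{survey} in the form conjectured there.

\begin{cor}
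Let $E$ be a finite union of disjoint $C^2$ Jordan arcs and curves, and let $P_n$ be
a polynomial of degree at most $n$. On closed subsets of $E$ containing no endpoint
\[
|P_n'(z)|\le\Big(n\max_\pm\frac{\partial g(z,\infty)}{\partial\n_\pm}+C\Big)\|P_n\|_E ,
\]
and near an endpoint $z_0$ we have
$|P_n'|\le(1+o(1))2n^2\Omega_\infty(z_0)^2\|P_n\|_E$ on $E$. Both factors are
asymptotically the best possible.
\end{cor}

For unrestricted poles our only general lower bound is Theorem \ref{thlow}(c). We do
not know whether $\cB(A)\ge M-C\rho_p(M)$ holds for every $A$ on a Jordan curve.

\medskip
The proofs are arranged as follows.
\begin{itemize}
\item In Section \ref{sprel} we straighten the arc by a pseudoanalytic extension in
the sense of Dyn'kin \cite{Dyn1}, who also applied such extensions to inequalities
for rational functions \cite{Dyn2}. We then fold one side of the arc onto the other.
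\item Theorem \ref{thmain} is proved in Section \ref{smain}. On a line the inequality
expresses that a certain function has nonnegative real part. On an arc this function
is only nearly analytic, and we correct it by the exponential factor of the
Bers--Vekua similarity principle \cite{Vekua}.
\item Theorem \ref{thaway} comes from an approximate interpolation formula of
M.~Riesz type (for the circle compare \cite{LMR}).
\item Theorem \ref{thMarkov} is proved by rescaling, combined with the symmetrization
used in \cite{KNT} and \cite{Totik}.
\item Section \ref{ssharp} contains the lower bounds, which use weighted Faber-type
functions as in Widom \cite{Widom}, and the examples.
\end{itemize}

\section{Preliminaries}\label{sprel}

The positive constants $C,c$ never depend on $A$ or $R$. We write $X\sim Y$ if
$cY\le X\le CY$, and $dm$ for area measure. We may assume that $p\le3$, $z_0=0$,
$\n_+=i$, and that the arc length parametrization $\gamma$ satisfies $\gamma(0)=0$,
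$\gamma'(0)=1$. Let $R\in\cR(A)$, $\|R\|_E\le1$. By the maximum principle for
subharmonic functions,
\begin{equation}\label{BW}
|R|\le e^{u},\qquad\mbox{where}\quad u=\sum_{a\in A}g(\cdot,a).
\end{equation}

\subsection{Straightening the arc}\label{sstraight}

Choose a smooth complex function $\kappa$, supported in $[-1,1]$, with
$\int t^j\kappa(t)dt=i^j$ for $j=0,1,2$. For small $\zeta=x+iy$ set
\[
\chi(\zeta)=\int\gamma(x+yt)\kappa(t)\,dt .
\]
This is a $C^1$ map, and on the real axis $\chi=\gamma$, $\chi_x=\gamma'$,
$\chi_y=i\gamma'$. So it is a diffeomorphism near $0$, and only real points are
mapped to $E$. We have $2\db\chi=\int\gamma'(x+yt)(1+it)\kappa(t)dt$, and
$(1+it)\kappa(t)$ is orthogonal to $1$ and $t$. Hence
\begin{equation}\label{chi}
|\db\chi(\zeta)|\le C|y|^{p-1}.
\end{equation}
For $y\ge0$ we write $z_+=\chi(\zeta)$ and $z_-=\chi(\bar\zeta)$.

Fix a small $r>0$ and two bounded $p$-smooth Jordan domains
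$D_\pm\subset\C\setminus E$ with the following properties: both boundaries meet $E$
in the same subarc $J\supset\gamma([-3r,3r])$, and $z_\pm\in D_\pm$ for $|x|<2r$,
$0<y<2r$. Put
\[
Q=(-r,r)\times(0,r),\qquad Q'=(-r/2,r/2)\times(0,r/2).
\]
Let $\phi_\pm$ map $D_\pm$ conformally onto the unit disk $\D$, with $\phi_\pm(0)=1$.
By the Kellogg--Warschawski theorem \cite[Theorems 3.5, 3.6]{Pom}, $\phi_\pm'$ extends
continuously and without zeros to the closure. Thus $\phi_\pm$ is bi-Lipschitz, and
for $\zeta\in Q$, $t\in J$
\begin{equation}\label{hm}
1-|\phi_\pm(z_\pm)|\sim y,\qquad
\frac{d\omega_\pm(t)}{|dt|}\sim\frac y{|t-z_+|^2}\sim\frac y{|t-z_-|^2},
\end{equation}
where $\omega_\pm$ is the harmonic measure of $D_\pm$ at $z_\pm$.

The same $\chi$ and $D_\pm$, with $r/2$ in place of $r$, serve for all base points
$\gamma(x_0)$, $|x_0|\le r/2$. This gives the uniformity asserted in Theorems
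\ref{thmain} and \ref{thaway}.

\subsection{Three auxiliary functions}

Since $D_\pm$ is simply connected, there is an analytic function $B_\pm$ in it with
\[
|B_\pm|=|\phi_\pm|e^{-u}.
\]
The function $u$ vanishes continuously on $J$, so $B_\pm\circ\phi_\pm^{-1}$ extends by
reflection across the interior of the arc $\phi_\pm(J)$. Hence $B_\pm$ is $C^1$ up to
the interior of $J$. In particular, the normal derivatives of $u$ exist and are
continuous there. We normalize by $B_\pm(0)=1$, and then
\[
B_\pm'(0)=\pm iN_\pm,\qquad N_\pm=M_\pm+|\phi_\pm'(0)|.
\]
Let $S=N_++N_-$, so that $S\sim1+M$. By (\ref{BW}), $RB_\pm$ is analytic and bounded
by $1$ in $D_\pm$. On $\overline Q$ define
\[
\beta(\zeta)=B_+(z_+)\overline{B_-(z_-)},\qquad w_+(\zeta)=(RB_+)(z_+),\qquad
w_-(\zeta)=\overline{(RB_-)(z_-)} .
\]
These are $C^1$ functions of modulus at most $1$, and their $\db$-derivatives vanish
on the real axis. There we also have
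\begin{equation}\label{real}
w_-=\beta\,\overline{w_+},\qquad \beta=e^{i\theta},\qquad
\theta'=(|B_+'|+|B_-'|)\circ\gamma>0,
\end{equation}
with $\theta(0)=0$ and $\theta'(0)=S$. The finitely many points $x_j\in(-r,r)$ with
$\beta(x_j)=-1$ will be called {\it nodes}. At a node
\begin{equation}\label{node}
\lim_{\zeta\to x_j}\frac{\zeta-x_j}{1+\beta(\zeta)}=\frac i{\theta'(x_j)} .
\end{equation}

\subsection{A rough estimate for the derivatives}

The point of the next proposition is that $1-|\beta|$ controls all three functions.
The proof is a Cauchy integral argument of a familiar type, cf.\ \cite{Pek}.

\begin{prop}\label{prough}
In $Q$ we have $1-|\beta|\ge cy$ and
\[
|\db\beta|+|\db w_+|+|\db w_-|\le Cy^{p-2}(1-|\beta|).
\]
\end{prop}

\begin{proof}
Fix $\zeta\in Q$, and put $\delta=1-|\beta(\zeta)|$, $b_\pm=B_\pm(z_\pm)$. Then
$\delta\ge1-|b_\pm|\ge1-|\phi_\pm(z_\pm)|\ge cy$. In view of (\ref{chi}) it remains
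to show that
\begin{equation}\label{rough}
|B_\pm'(z_\pm)|+|(RB_\pm)'(z_\pm)|\le C\delta/y .
\end{equation}
The Schwarz--Pick lemma bounds the first term by $C\delta/y$ and the second by $C/y$.
So we may assume $\delta\le1/2$. Then $|R(z_\pm)|\le2$, and it suffices to prove
$|R'(z_\pm)|\le C\delta/y$. We do this for $z_+$; the other case is symmetric.

The function $k_\pm=1-(1-B_\pm/b_\pm)^2$ is a multiple of $B_\pm$, so $Rk_\pm$ is
analytic in $D_\pm$, and $|Rk_\pm|\le8$. Also $k_+(z_+)=1$ and $k_+'(z_+)=0$.
Therefore
\[
2\pi iR'(z_+)=\int_{\partial D_+}\frac{(Rk_+)(t)}{(t-z_+)^2}dt
+\int_{\partial D_-}\frac{(Rk_-)(t)}{(t-z_+)^2}dt ,
\]
the second integral being $0$ (we take $D_+$ and $D_-$ disjoint). The arc $J$ is
traversed twice, in opposite directions, and the rest of the two boundaries is at
distance $\ge c$ from $z_+$. Hence by (\ref{hm})
\[
|R'(z_+)|\le C+C\int_J\frac{|k_+-k_-|}{|t-z_+|^2}|dt|
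\le C+\frac Cy\sum_\pm\int|B_\pm-b_\pm|^2d\omega_\pm .
\]
The last integral equals $\int|B_\pm|^2d\omega_\pm-|b_\pm|^2\le2\delta$. As
$\delta\ge cy$, (\ref{rough}) follows.
\end{proof}

\subsection{Two integral estimates}

\begin{lem}\label{lcauchy}
The Cauchy transforms $\int_Qh(t)(\zeta-t)^{-1}dm(t)$ of the functions $h$ with
$|h(t)|\le(\Im t)^{p-2}$ are uniformly bounded and equicontinuous on $\C$.
\end{lem}

\begin{proof}
The part $\Im t<\eps$ contributes at most
$C\int_0^\eps s^{p-2}\log(2+1/|s-y|)\,ds$. By H\"older's inequality this tends to $0$
with $\eps$, uniformly in $\zeta$. On the remaining part the functions $h$ are
uniformly bounded, and for such densities the claim is standard.
\end{proof}

The same proof applies in a neighborhood of a smooth curve, with the distance to the
curve in place of $\Im t$.

\begin{lem}\label{ljulia}
Let $b:\D\to\D$ be analytic, and suppose that it is also analytic at $1$, with
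$b(1)=1$. Then
\[
\int_\D(1-|v|)^{p-2}\frac{1-\Re b(v)}{|1-v|^2}dm(v)\le C\rho_p(|b'(1)|).
\]
\end{lem}

\begin{proof}
By Poisson's formula
\[
\int_0^{2\pi}\frac{1-\Re b(se^{it})}{|1-se^{it}|^2}dt=2\pi\frac{1-\Re b(s^2)}{1-s^2}.
\]
Julia's lemma gives $|1-b(s)|^2\le|b'(1)|(1-s)(1-|b(s)|^2)$, whence
$|1-b(s)|\le2|b'(1)|(1-s)$. So the integral in question is at most
$C\int_0^1y^{p-3}\min(1,|b'(1)|y)\,dy$, and the claim follows.
\end{proof}

\subsection{Poles away from the point}\label{saway}

Suppose that $A$ lies outside a fixed neighborhood of $0$, and choose $D_\pm$ inside
that neighborhood. Then $u$ is a nonnegative harmonic function in $D_\pm$, so
\[
u(z)=\int\frac{1-|\phi_\pm(z)|^2}{|t-\phi_\pm(z)|^2}d\nu_\pm(t),
\]
where $\nu_\pm$ is a positive measure on the unit circle with no mass in the interior
of $\phi_\pm(J)$. For $\zeta\in\overline Q$ the point $\phi_\pm(z_\pm)$ stays away
from the support of $\nu_\pm$. It follows that $M_\pm\sim\|\nu_\pm\|$, and that
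\begin{gather}
u(z_\pm)\sim M_\pm y,\qquad|\nabla u(z_\pm)|\le CM_\pm\qquad(\zeta\in Q),\label{u1}\\
u(z)\le M\big(|\Im z|+o(|z|)\big)\qquad(z\to0),\label{u2}
\end{gather}
uniformly in $A$. From (\ref{u1}) and (\ref{chi}) we get $\theta'\sim S$ and
\begin{equation}\label{beta}
|\beta|\le e^{-cSy},\qquad|\nabla\beta|\le CSe^{-cSy},\qquad
|\db\beta|\le CSy^{p-1}e^{-cSy}.
\end{equation}

\section{Proof of Theorem \ref{thmain}}\label{smain}

Consider
\[
Y=\frac X{1+\beta},\qquad X=1-\beta+w_+-w_--i(1+\beta)\Im R(0).
\]
By (\ref{real}), $Y$ is purely imaginary on the real axis away from the nodes, and at
a node
\begin{equation}\label{sign}
X(x_j)=2+2\Re w_+(x_j)\ge0 .
\end{equation}
At the origin $X=0$, $\beta'=iS$, $w_+'=R'+iN_+R$ and
$w_-'=\overline{R'}+iN_-\overline R$. This gives $Y(0)=0$ and
\begin{equation}\label{dY}
\partial_yY(0)=\frac S2-\Im\Lambda,\qquad\mbox{where}\quad
\Lambda=R'(0)+i\frac{N_+-N_-}2R(0).
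\end{equation}
We shall show that
\begin{equation}\label{goal}
\partial_yY(0)\ge-C\rho_p(M).
\end{equation}
Applied to all unimodular multiples of $R$, this yields
$|\Lambda|\le S/2+C\rho_p(M)$. Since $N_\pm=M_\pm+O(1)$, we get (\ref{strong}), and
hence (\ref{main}).

\medskip
{\it Correction to an analytic function.} Let
\[
Th(\zeta)=\frac1\pi\int_Q\Big(\frac{h(t)}{\zeta-t}
+\frac{\overline{h(t)}}{\zeta-\bar t}\Big)dm(t).
\]
Then $\db Th=h$ in $Q$ in the sense of distributions, and $Th$ is real on the real
axis. Put
\[
\sigma=T\Big(\frac{\db\beta}{1+\beta}\Big),\qquad
h=\frac{e^\sigma\,\db X}{1+\beta},\qquad V=iT(-ih).
\]
Since $1-|\beta|\le|1+\beta|$, Proposition \ref{prough} and Lemma \ref{lcauchy} show
that $\sigma$ is continuous and $|\sigma|\le C$. Consequently
\begin{equation}\label{h}
|h|\le Cy^{p-2}\frac{1-|\beta|}{|1+\beta|}\le Cy^{p-2},
\end{equation}
so $V$ is also continuous and $|V|\le C$. By Weyl's lemma $e^\sigma/(1+\beta)$ is
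analytic in $Q$, and therefore so is
\[
F=e^\sigma Y-V .
\]

{\it The minimum principle.} Away from the nodes, $F$ is continuous up to $(-r,r)$
and purely imaginary there, so it extends by reflection. By (\ref{node}) and
(\ref{sign}), its principal part at $x_j$ is $ic_j/(\zeta-x_j)$ with $c_j\ge0$, and
this has nonnegative real part in the upper half-plane. Hence $\liminf\Re F\ge0$ at
every point of $(-r,r)$. Furthermore $|F|\le C/y$, because $|1+\beta|\ge cy$. The
positive harmonic function
\[
y\big(1+|\zeta-r/2|^{-2}+|\zeta+r/2|^{-2}\big)
\]
is at least $c/y$ on the top and on the vertical sides of $Q'$. Adding a fixed
multiple of it to $\Re F$ and using the minimum principle in $Q'$, we obtain
\begin{equation}\label{F}
\Re F(i\eta)\ge-C\eta,\qquad0<\eta<r/2 .
\end{equation}

{\it The size of the correction.} From
\[
\Re V(\zeta)=\frac1\pi\Re\int_Qh(t)\Big(\frac1{\zeta-t}-\frac1{\bar\zeta-t}\Big)dm(t)
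\]
we get
\[
\frac{|\Re V(i\eta)|}\eta\le\int_Q\frac{|h(t)|\,dm(t)}{|t-i\eta||t+i\eta|}.
\]
The disk $|t-i\eta|<\eta/2$ contributes $o(1)$ as $\eta\to0$, since $h$ is continuous
at $0$ and $h(0)=0$. Outside this disk the denominator is at least $|t|^2/3$. Divide
(\ref{F}) by $\eta$ and let $\eta\to0$. As $\sigma(0)$ is real and bounded, the result
is
\begin{equation}\label{almost}
\partial_yY(0)\ge-C-C\int_Q\frac{|h(\zeta)|}{|\zeta|^2}dm(\zeta).
\end{equation}

Now
\[
\frac{1-|\beta|}{|1+\beta|}\le1-\Re\beta\le2\sum_\pm\big(1-\Re B_\pm(z_\pm)\big).
\]
For the first inequality consider $\Re\beta\le0$ and $\Re\beta>0$ separately. The
second follows from $1-ab=(1-a)+(1-b)-(1-a)(1-b)$ and from
$|1-a|^2\le2\Re(1-a)$, $|a|\le1$. Insert this into (\ref{h}), and in each of the two
resulting integrals substitute $v=\phi_\pm(z_\pm)$. This substitution is
bi-Lipschitz, with $1-|v|\sim y$ and $|1-v|\sim|\zeta|$. Lemma \ref{ljulia}, applied
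to $b=B_\pm\circ\phi_\pm^{-1}$, shows that the integral in (\ref{almost}) is at most
$C\rho_p(M)$. This proves (\ref{goal}).\qed

\section{Proof of Theorem \ref{thaway}}

Now $p=2$ and the estimates of Section \ref{saway} hold. It is enough to prove
$|\Lambda|\le S/2+C$ for the $\Lambda$ in (\ref{dY}).

Define two functions near $0$ in the $z$-plane by
\[
F_0(z_+)=\frac{1-\beta}{1+\beta},\quad F_0(z_-)=-\overline{F_0(z_+)},\qquad
F_1(z_+)=\frac{2w_+}{1+\beta},\quad F_1(z_-)=\frac{2\overline{w_-}}{1+\bar\beta},
\]
where $\beta$ and $w_\pm$ are evaluated at $\zeta$. By (\ref{real}) both are
continuous across the arc, except at the points $t_j=\gamma(x_j)$. By (\ref{node}),
as $z\to t_j$ from either side,
\[
(z-t_j)\frac{F_0(z)}{z^2}\to i\lambda_j,\qquad
(z-t_j)\frac{F_1(z)}{z^2}\to iw_+(x_j)\lambda_j,\qquad
\lambda_j=\frac{2\gamma'(x_j)}{\theta'(x_j)\gamma(x_j)^2}.
\]
At $0$ they have the complex derivatives $F_0'(0)=-iS/2$ and $F_1'(0)=\Lambda$. Fix a
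smooth function $0\le\psi\le1$ that equals $1$ near $0$ and is supported in
$\chi((-r/2,r/2)^2)$. Apply Green's formula to $\psi F_k/z^2$ outside small disks
about $0$ and the $t_j$, and let the radii tend to $0$. We get
\begin{equation}\label{riesz}
-\frac{iS}2+i\sum_j\psi(t_j)\lambda_j=I_0,\qquad
\Lambda+i\sum_j\psi(t_j)w_+(x_j)\lambda_j=I_1,
\end{equation}
where $I_k=-\pi^{-1}\int z^{-2}\,\db(\psi F_k)\,dm$.

The numerators in $F_1$ are analytic functions of $z_\pm$. So by the chain rule,
(\ref{chi}) and (\ref{beta}),
\begin{equation}\label{Ik}
|I_k|\le C\int_{Q'}\frac{dm}{|1+\beta|}
+C\int_{Q'}\frac{Sy\,e^{-cSy}}{|1+\beta|^2|\zeta|^2}dm,\qquad k=0,1 .
\end{equation}
Since $\theta'\sim S$, there are $O(S)$ nodes, and the points $Sx_j$ are at distance
$\ge c$ from each other and from $0$. For the same reason
\[
|1+\beta(\zeta)|\ge c\min\big(1,S\dist(\zeta,\{x_j\})\big)
\]
for real $\zeta\in[-r/2,r/2]$. This bound extends to $Q'$, because by (\ref{beta})
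$|1+\beta(\zeta)|$ is at least $1-e^{-cSy}$ and at least $|1+\beta(x)|-CSy$. Hence the
first integral in (\ref{Ik}) is bounded. In the second put $\xi=S\zeta$. A half-disk
of small fixed radius about $Sx_j$ contributes $O((Sx_j)^{-2})$, and these terms have
a bounded sum. The rest contributes at most a constant times
$\int_{\Im\xi>0}\Im\xi\;e^{-c\Im\xi}|\xi|^{-2}dm(\xi)<\infty$. Thus $I_0$ and $I_1$
are $O(1)$.

Finally, $\gamma'$ is Lipschitz, so $\arg\lambda_j=O(|x_j|)$. Since
$|\lambda_j|\le C/(Sx_j^2)$, it follows that $|\lambda_j|\le\Re\lambda_j+C/S$. Now
(\ref{riesz}) gives
\[
|\Lambda|\le\sum_j\psi(t_j)|\lambda_j|+C\le\Re\sum_j\psi(t_j)\lambda_j+C\le\frac S2+C ,
\]
as required.\qed

\section{The Markov-type inequality and higher derivatives}\label{sMarkov}

Here we prove the upper bounds in Theorem \ref{thMarkov}. Take any sequence of
systems $A$ and functions $R$ with $\|R\|_E\le1$. It is enough to verify the bounds
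along a subsequence.

Let $0$ be a smooth point and $M\to\infty$. By (\ref{BW}) and (\ref{u2}), a
subsequence of the functions $R(\xi/M)$ converges locally uniformly to an entire
function $f$ with $|f(\xi)|\le e^{|\Im\xi|}$. Bernstein's inequality for functions of
exponential type gives $|f^{(k)}|\le1$ on the real line. This is the first claim.

Now let $0$ be an endpoint, the arc being $\gamma(s)$, $s\ge0$, with $\gamma'(0)=1$.
Near $0$ the set $E^*=\{w:w^2\in E\}$ has the parametrization
$t\sqrt{\gamma(t^2)/t^2}$, whose derivative is
\begin{equation}\label{root}
\gamma'(t^2)\Big(\int_0^1\gamma'(vt^2)dv\Big)^{-1/2}.
\end{equation}
So $0$ is a $\min(p,2)$-smooth point of $E^*$. Let $A^*$ consist of both square roots
of the points of $A$, where $\infty$ is taken twice. The sum of Green's functions
belonging to $E^*$ and $A^*$ is $u(w^2)$. Its normal derivatives are continuous, and
at $0$ they are equal by symmetry. Hence the limits $\Omega_a$ exist, and
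$M^*:=M(A^*)=2\Omega$.

By the first part, applied to $R(w^2)$, we may assume that $R(\xi/M^{*2})\to f_1(\xi)$
locally uniformly, where $f(w)=f_1(w^2)$ satisfies $|f^{(2k)}|\le1$ on the real line.
Comparison of power series shows that
\[
f_1^{(k)}(w^2)=\frac{2^{1-2k}}{(k-1)!}\int_0^1(1-t^2)^{k-1}f^{(2k)}(tw)\,dt ,
\]
and the weight has total mass $k!/(2k)!$. Thus $|f_1^{(k)}|\le k!/(2k)!$ on
$[0,\infty)$.

Let $z\in E\cap U$ vary with $R$, where $U$ is small. If $\Omega^2z$ stays bounded,
then the limit points of $M^{*2}z$ lie in $[0,\infty)$, and so
\[
|R^{(k)}(z)|\le(1+o(1))\frac{k!}{(2k)!}(2\Omega)^{2k},
\]
which is (\ref{Markov}). Suppose that $\Omega^2|z|\to\infty$. By (\ref{u1}) we have
$|R(w^2)|\le C$ for $|w-\sqrt z|\le1/\Omega$, so $|R|\le C$ in the disk of radius
$\sqrt{|z|}/\Omega$ about $z$. Cauchy's estimate gives
$|R^{(k)}(z)|\le C\Omega^k|z|^{-k/2}=o(\Omega^{2k})$.\qed

\section{Proof of the sharpness}\label{ssharp}

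The upper bounds in Theorem \ref{thlow} are contained in Theorems \ref{thmain} and
\ref{thaway}. For the lower bounds we may assume $M=M_+$, and we use only the poles in
the component of $\overline\C\setminus E$ into which $\n_+$ points. A M\"obius
transformation multiplies $\cB$ and $M$ by the same factor, so such transformations
may be applied freely.

\subsection{A Faber-type construction}

Let $1<p\le2$. Let $G$ be a bounded domain whose boundary consists of disjoint
$p$-smooth Jordan curves $\Gamma_0,\dots,\Gamma_l$. Suppose that $0\in\Gamma_0$, that
the inner normal there is $i$, and that $A\subset G$. Write
$d=d(z)=\dist(z,\partial G)$, and let $\omega_j$ be the harmonic measure of
$\Gamma_j$. The period matrix of the conjugates of $\omega_1,\dots,\omega_l$ is
nonsingular. Hence there are $c_1,\dots,c_l\in[0,C]$ and a single-valued meromorphic
function $f=f_A$ in $G$ such that
\[
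\log|f|=\sum_{a\in A}g_G(\cdot,a)-\sum_{j=1}^lc_j\omega_j,\qquad f(0)=1 .
\]
We have $|f|\le1$ on $\partial G$ and $f'(0)=-iM+O(1)$, where $M$ refers to $G$.

Construct the map $\chi$ of Section \ref{sstraight} along the whole of each
$\Gamma_j$. Then $z^*=\chi(\overline{\chi^{-1}(z)})$ maps a thin closed collar $H$
outside $G$ into $\overline G$. This reflection is bi-Lipschitz, fixes $\partial G$,
and satisfies $|\partial z^*/\partial z|\le Cd^{p-1}$. Extend $f$ across $\Gamma_j$ by
$f(z)=e^{-2c_j}/\overline{f(z^*)}$, where $c_0=0$. Then
\begin{equation}\label{dbf}
|\db f(z)|\le Cd^{p-1}|(1/f)'(z^*)|,\qquad z\in H.
\end{equation}

Let $w$ be Lipschitz on $G_1=\overline G\cup H$, analytic in $G$ and $C^1$ on
$\overline G$. Let $R\in\cR(A)$ be the sum of the principal parts of $fw$. By the
Cauchy--Pompeiu formula, $fw=R+\Delta$ on $\overline G$, where
\begin{equation}\label{Delta}
\Delta(z)=\frac1{2\pi i}\int_{\partial G_1}\frac{(fw)(t)}{t-z}dt
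+\frac1\pi\int_H\frac{\db(fw)(t)}{z-t}dm(t).
\end{equation}
Taking difference quotients along the inner normal, we get for $z\in\partial G$
\begin{equation}\label{dDelta}
|\Delta'(z)|\le C\|fw\|_{\partial G_1}+C\int_H\frac{|\db(fw)(t)|}{|t-z|^2}dm(t).
\end{equation}
When $w=1$ we put $R_A=R+\Delta(0)$, so that $R_A(0)=1$.

Suppose that $A$ consists of $n$ points of a fixed compact subset of $G$. Then
$g_G(\cdot,a)\sim d$ and $|\nabla g_G(\cdot,a)|\le C$ near $\partial G$. So $M\sim n$,
and if $H$ is thin enough, then
\begin{equation}\label{decay}
|f|\le Ce^{-cnd},\qquad|\db f|\le Cnd^{p-1}e^{-cnd}\qquad\mbox{on }H.
\end{equation}

\subsection{Proof of Theorem \ref{thlow}(a)}

Let first $G$ be a $2$-smooth Jordan domain, and let (\ref{decay}) hold. Let $\phi$ map
$G$ conformally onto $\D$ with $\phi(0)=1$, and extend it to $H$ by
$1/\overline{\phi(z^*)}$. Then $|\db\phi|\le Cd$, $|\phi|\le1+Cd$ and
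$|1-\phi(z)|\sim|z|$. Let $\ell(\xi)=\log(2+\xi)$ for $\Re\xi\ge-1$, and
$\ell(\xi)=\log(-\bar\xi)$ for $\Re\xi\le-1$. With a large constant $L$ put
\[
h=-\frac Ln\,\ell\big(n(1-\phi)\big).
\]
We may assume $n$ so large that $|h|\le1$. With constants independent of $L$,
\begin{equation}\label{damp}
|e^{h(z)}|\le1-\frac{cL}n\log(2+n|z|),\qquad|h'(z)|\le CL,\qquad z\in\partial G.
\end{equation}
On $H$ we have $|\db h|\le CLnd/(1+n|z|)$, because the second formula for $\ell$ is
used only where $nd\ge c$.

Take $w=Pe^h$, where $P$ is a fixed rational function without poles in $G_1$. Then
\[
|\db(fw)|\le C\Big(1+\frac L{1+n|z|}\Big)nd\,e^{-cnd}\qquad\mbox{on }H,
\]
and $fw$ is exponentially small on $\partial G_1$. Insert this into (\ref{Delta}) and
(\ref{dDelta}), and dilate the variable of integration by $n$. We obtain, for
$z,z'\in\partial G$,
\begin{equation}\label{osc}
|\Delta'(z)|\le C(1+L),\qquad
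|\Delta(z)-\Delta(z')|\le\frac Cn\big(\log(2+n|z-z'|)+L\big).
\end{equation}

If $E$ is a curve, we may assume $E=\partial G$, and we take $P=1$. For a large fixed
$L$ the logarithm in (\ref{damp}) absorbs the one in (\ref{osc}). So
$\|R+\Delta(0)\|_E\le1+O(1/n)$, while $|R'(0)|\ge M-O(1)$. As $M\sim n$, this proves
the claim.

Let now $E$ be an arc, with endpoints $\pm1$. As in \cite{KNT} we open it by the map
$z=(v+1/v)/2$. The preimage of $E$ is a Jordan curve $\Gamma$, invariant under
$v\mapsto1/v$, whose inner domain $G$ is mapped conformally onto
$\overline\C\setminus E$. The map is M\"obius equivalent to $v^2$, so $\Gamma$ is
$2$-smooth by (\ref{root}). Let $v_1\in\Gamma$ correspond to the $\n_+$ side of $z_0$,
and let $v_2=1/v_1$. We use the construction above for the preimage of $A$ in $G$,
with $v_1$ in the role of $0$ and with
\[
P(v)=P_0(v)\Big(\frac{v_1-b}{v-b}\Big)^N .
\]
Here $P_0$ is a polynomial with $P_0(v_1)=1$ and
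$P_0'(v_1)=P_0(v_2)=P_0'(v_2)=0$. The point $b$ lies on the outer normal at $v_1$, so
close to $v_1$ that $|v-b|^2\ge|v_1-b|^2+c|v-v_1|^2$ on $\Gamma$, and $H$ is chosen to
miss $b$. On $\Gamma$ we have, with constants independent of $N$,
\[
|P(v)|\le\frac{1+C|v-v_1|^2}{(1+c|v-v_1|^2)^{N/2}},\qquad|P(1/v)|\le C|v-v_1|^2 .
\]
So for a large fixed $N$ the inequality $|P(v)|+|P(1/v)|\le1$ holds near $v_1$, by
symmetry near $v_2$, and on the rest of $\Gamma$ because both terms are small there.

The function
\[
\widetilde R(z)=R(v)+R(1/v)+\Delta(v_1)+\Delta(v_2)
\]
belongs to $\cR(A)$. For $v\in\Gamma$ put $\delta=\min(|v-v_1|,|1/v-v_1|)$. By
(\ref{damp}) and (\ref{osc}),
\[
|\widetilde R(z)|\le1-\frac{cL}n\log(2+n\delta)
+\frac Cn\big(\log(2+n\delta)+L\big)\le1+O(1/n)
\]
if $L$ is large. Moreover, $R'(v_1)=f'(v_1)+O(1)$ and $R'(v_2)=-\Delta'(v_2)=O(1)$.
By the conformal invariance of Green's functions, $|\widetilde R'(z_0)|=M+O(1)$.\qed

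\subsection{Proof of Theorem \ref{thlow}(b) and sharpness in Theorem \ref{thMarkov}}

We may assume $p<2$. If $E=\partial G$, take $w=1$. By (\ref{decay}),
$|\db f|\le Cd^{p-2}$ and $\db f\to0$ pointwise as $n\to\infty$. So $\Delta\to0$
uniformly, by dominated convergence and Lemma \ref{lcauchy}. Also
$\Delta'(0)=O(n^{2-p})$ by (\ref{dDelta}). Thus
\begin{equation}\label{near}
\|R_A\|_E\le1+o(1),\qquad R_A(0)=1,\qquad R_A'(0)=-iM+o(M).
\end{equation}

For a general $E$ let $G_0$ be the component of the complement that contains $D_+$,
where $D_+$ is disjoint from $Z$. The set $Z\cap G_0$ is compact. Take the union of
$D_+$ and a large, smoothly bounded, relatively compact subdomain of $G_0$, and round
the corners. This gives a domain $G$, $D_+\subset G\subset G_0$, which is of the above
type up to a M\"obius transformation. The difference $g(z,a)-g_G(z,a)$ is nonnegative
and harmonic in $D_+$, and it vanishes on $J$. As in Section \ref{saway}, its normal
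derivative at $0$ is comparable to its value at $\phi_+^{-1}(0)$. This value tends to
$0$ uniformly in $a\in Z\cap G_0$ as $G$ exhausts $G_0$, whereas
$\partial g(0,a)/\partial\n_+\ge c$. So passing from $G_0$ to $G$ changes $M$ by a
factor arbitrarily close to $1$. Since $\|R_A\|_E\le\|R_A\|_{\partial G}$ by the
maximum principle, we again obtain functions with the properties (\ref{near}). This
proves (b).

Let $f$ be a limit of the functions $R_A(\xi/M)$, as in Section \ref{sMarkov}. Then
$e^{i\xi}f(\xi)$ is bounded by $1$ in the upper half-plane, and at $0$ it has value $1$
and derivative $0$. By Hopf's lemma it is constant. Hence $R_A(\xi/M)\to e^{-i\xi}$,
and the first bound in Theorem \ref{thMarkov} is attained. At an endpoint apply this
to $E^*$ and $A^*$. The even part of $R_{A^*}(w)$ is $R(w^2)$ with some $R\in\cR(A)$,
$\|R\|_E\le1+o(1)$, and $R(\xi/(2\Omega)^2)\to\cos\sqrt\xi$. So (\ref{Markov}) is
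attained at $z_0$.\qed

\subsection{Proof of Theorem \ref{thlow}(c)}

Now $G$ is a Jordan domain, $p<2$, $w=1$, and $B=1/f_A$ is a Blaschke product in $G$.
By (\ref{dbf}) and the Schwarz--Pick lemma,
$|\db f_A(z)|\le Cd^{p-2}(1-|B(z^*)|)$. Lemmas \ref{lcauchy} and \ref{ljulia},
together with (\ref{Delta}) and (\ref{dDelta}), give for every $A$
\begin{equation}\label{all}
|R_A(z)-f_A(z)|\le\eps(|z|)\quad(z\in\partial G),\qquad
|R_A'(0)+iM(A)|\le C\rho_p(M(A)).
\end{equation}
Here $\eps(t)$ is a bounded function, independent of $A$, that tends to $0$ with $t$.

Let $s(A)=\sum_{a\in A}d(a)$. If $s(A)\to\infty$ then $B\to0$, and if $s(A)\to0$ then
$|B|\to1$, locally uniformly in $G$. In both cases $B'\to0$ locally uniformly. So
$\db f_A\to0$ pointwise, and the oscillation of $f_A$ on $\partial G_1$ tends to $0$.
Therefore
\begin{equation}\label{two}
\|R_A-f_A\|_{\partial G}\to0\qquad\mbox{if }s(A)\to0\mbox{ or }s(A)\to\infty .
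\end{equation}

Consider a sequence of systems with $M=M(A)\to\infty$; again we may pass to
subsequences. By (\ref{all}) and (\ref{two}) we may assume that $s(A)$ is bounded.
Since $\partial g(0,a)/\partial\n_+\sim d(a)/|a|^2$, the points with $|a|>M^{-1/4}$
contribute $O(M^{1/2})$ to $M$, and we delete them. By (\ref{two}) we may assume that
$s(A)\ge c$ after this. We shall spend a negligible part of the remaining poles on
factors that peak at $0$.

There are at least $cM^{1/8}$ disjoint blocks $A'\subset A$ with
$M^{-1/8}\le s(A')\le2M^{-1/8}$. Given a fixed $k$, we can therefore select $k$ of them
with $M(A')=O(M^{7/8})$. Let $\Phi$ map $G$ conformally onto the upper half-plane,
$\Phi(0)=0$, and write $\alpha=\Phi(a)$. For any subsystem $A''$ of a block,
\[
f_{A''}=\prod_{a\in A''}\frac\alpha{\bar\alpha}\cdot\frac{\Phi-\bar\alpha}{\Phi-\alpha}
=\prod_{a\in A''}\frac\alpha{\bar\alpha}+o(1)
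\]
uniformly outside any fixed neighborhood of $0$, since
$\sum\Im\alpha\sim s(A'')\to0$. The principal arguments satisfy
$|\arg(\alpha/\bar\alpha)|\ge2\Im\alpha/|\alpha|$, and the sum of these numbers over a
block is at least $cM^{1/8}$. Hence the $j$-th selected block has a subsystem $A_j$
with $\Re\prod_{A_j}\alpha/\bar\alpha\le0$. Indeed, either a single factor has this
property, or we add arguments of the same sign until the sum first exceeds $\pi/2$ in
absolute value.

Let $A_0=A\setminus(A_1\cup\dots\cup A_k)$ and
\[
R=R_{A_0}\prod_{j=1}^k\frac{1+R_{A_j}}2\in\cR(A).
\]
By (\ref{all}), $R'(0)=-iM+o(M)$. By (\ref{two}), the product over $j$ is at most
$1+o(1)$ in modulus on $\partial G$, and at most $2^{-k/2}+o(1)$ outside any fixed
neighborhood of $0$. Also $|R_{A_0}(z)|\le1+\eps(|z|)$. If $2^{k/2}\ge1+\sup\eps$, it
follows that $\|R\|_{\partial G}\le1+o(1)$.\qed

\subsection{Proof of Theorem \ref{threm}}

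Let $\Gamma$ be a $p$-smooth Jordan curve through $0$, with $\n_+=i$, and let $G_\pm$
be its two sides. Let now $\phi_\pm$ map $G_\pm$ conformally onto $\D$, with
$\phi_\pm(0)=1$. If $v$ is continuous on $\Gamma$ and $v(z)/|z|^2$ is integrable, then
by Poisson's formula the harmonic extension of $v$ to $G_\pm$ has at $0$ the normal
derivative
\begin{equation}\label{K}
\int_\Gamma vK_\pm|dz|,\qquad
K_\pm(z)=\frac{|\phi_\pm'(0)\phi_\pm'(z)|}{\pi|1-\phi_\pm(z)|^2}.
\end{equation}

\medskip
{\it Part} (a). Let $r_j=100^{-j}$, $j\ge1$. Let $\varphi\not\equiv0$ be a smooth
function supported in $[1/8,1/4]$, with $0\le\varphi\le1/16$. Take $0<\eta\le1$ and a
nonincreasing sequence $0<\eps_j\le1$. Let $\Gamma$ be the graph of
\[
y=\eta\sum_j\eps_jr_j^p\varphi(x/r_j)
\]
together with $\infty$. A fixed M\"obius transformation turns it into a bounded curve.
It is $p$-smooth, and it is $C^2$ if $p=2$ and $\eps_j\to0$. We call the part of
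$\Gamma$ over $[r_j/8,r_j/4]$ the $j$-th bump. On the bumps $K_\pm(z)\sim|z|^{-2}$,
with constants independent of $\eta$ and of the $\eps_j$. This follows from the uniform
version of the Kellogg--Warschawski theorem \cite{War}: the upper and lower bounds for
the derivative of the Riemann map depend only on bounds for the length and the
chord-arc constant of the curve, for the H\"older norm of its tangent, and for its
distance from the image of the origin.

Put
\[
B(z)=\prod_{k=1}^n\frac{1+iz/r_k}{1-iz/r_k},\qquad \mu=|B'(0)|\sim\frac1{r_n},\qquad
R(z)=\frac t{B(z)}-(1-t)B(sz),
\]
where $0<t<1$ and $1/2\le s\le1$ will be chosen. The system $A_n$ of the poles of $R$
consists of the points $ir_k\in G_+$ and $-ir_k/s\in G_-$. We have
$|R'(0)|=(t+(1-t)s)\mu$.

First we estimate the norm. On the real line $|R(x)|=|t-(1-t)B(x)B(sx)|\le1$. For
$x\in[r_j/8,r_j/4]$ consider
\[
\arg\big(B(x)B(sx)\big)=2\sum_{k=1}^n\Big(\arctan\frac x{r_k}+\arctan\frac{sx}{r_k}\Big).
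\]
The terms with $k\le j$ add up to at most $100/99$. Those with $k>j$ fall short of a
multiple of $2\pi$ by at most $48/99$. So $\Re(B(x)B(sx))\ge0$, and
$|R(x)|^2\le t^2+(1-t)^2<1$. In the sector $|y|\le x/2$ we have $|B'/B|\le C/|z|$, and
on the bumps $0\le y\le\eta x/2$. Hence $|R(x+iy)-R(x)|\le C\eta$ there. Consequently
$\|R\|_\Gamma\le1$ for all $n$ and $s$, provided that $\eta\le\eta_0(t)$.

Next we compute $M_\pm$. On the $j$-th bump
\[
-\log|B(z)|=\frac12\sum_{k=1}^n\log\Big(1+\frac{4yr_k}{|z-ir_k|^2}\Big)
\sim\frac y{\max(r_j,r_n)},
\]
and the same holds for $-\log|B(sz)|$. Both vanish on the rest of $\Gamma$. The sums of
the Green's functions in $G_+$ and in $G_-$ are obtained from $-\log|B(z)|$ and
$\log|B(sz)|$, respectively, by subtracting the harmonic extensions of their boundary
values. Thus (\ref{K}) gives
\[
M_+\le\mu-c_1\eta\sigma_n,\qquad s\mu\le M_-\le s\mu+C_1\eta\sigma_n,\qquad
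\sigma_n=\sum_j\frac{\eps_jr_j^{p-1}}{\max(r_j,r_n)},
\]
where $c_1,C_1$ depend only on $p$ and $\varphi$.

Now fix $t$ by $1-t=c_1/(2c_1+2C_1)$, and then fix $\eta\le\eta_0(t)$. Since
$\sigma_n=o(\mu)$, for large $n$ we can define $s$ by
$(1-s)\mu=(c_1+C_1)\eta\sigma_n$. Then $\mu/2\le M(A_n)\le\mu-c_1\eta\sigma_n$, and
\[
\cB(A_n)\ge|R'(0)|=\mu-\tfrac12c_1\eta\sigma_n\ge M(A_n)+\tfrac12c_1\eta\sigma_n .
\]
If all $\eps_j=1$, then $\sigma_n\sim\rho_p(\mu)$, which proves the first claim. If
$p=2$, then $\sigma_n\ge n\eps_n\sim\eps_n\log\mu$, and the second claim follows by
letting $\eps_j\to0$ slowly enough.

\medskip
{\it Part} (b). Let $\Phi_\pm$ map $G_\pm$ conformally onto the upper and the lower
half-plane, respectively, with $\Phi_\pm(z)=-1/z+O(1)$ at $0$. Both maps extend
meromorphically across the analytic curve $\Gamma=E$. Their derivatives with respect
to the arc length $s$, measured from $0$, are $\pi K_\pm$. In particular,
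$\pi K_\pm=s^{-2}+O(1)$. If $K_+\equiv K_-$, then $\Phi_+-\Phi_-$ is a real constant on
$\Gamma$. The two maps then glue to a M\"obius transformation, and $\Gamma$ is a
circle. So $K_+\not\equiv K_-$.

Put
\[
v_\pm=\log\frac{2K_\pm}{K_++K_-},\qquad\kappa_\pm=\int_\Gamma v_\pm K_\pm|dz| .
\]
(Weights of this form also occur in the Chebyshev problem on an arc, see
\cite{BERW}.) The functions $v_\pm$ are real-analytic on $\Gamma$ and $O(s^2)$ at $0$.
By the strict convexity of $x\log x$ we have $v_+K_++v_-K_-\ge0$, with equality only
where $K_+=K_-$. Hence $\kappa_++\kappa_->0$.

Choose $\phi_\pm$ so that $\phi_\pm(a_\pm)=0$. Then
$\mu_\pm=|\phi_\pm'(0)|$ is the normal derivative of $g(\cdot,a_\pm)$ at $0$. Let
$h_\pm$ be analytic on $\overline{G_\pm}$, with $\Re h_\pm=v_\pm$ on $\Gamma$ and
$h_\pm(0)=0$. By Dirichlet's approximation theorem there are integers $n_\pm\to\infty$
with $n_+\mu_+-n_-\mu_-\to0$. Let $A$ consist of $n_\pm$ copies of $a_\pm$. By
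(\ref{K}), the functions $f_\pm=e^{h_\pm}\phi_\pm^{-n_\pm}$ satisfy
\[
f_\pm'(0)=\mp i(n_\pm\mu_\pm+\kappa_\pm),\qquad|f_+|+|f_-|=2\quad\mbox{on }\Gamma .
\]
Up to a rational function $R_\pm$ with its only pole at $a_\pm$, of order $n_\pm$, the
function $f_\pm$ equals its Cauchy integral over a fixed level curve $|\phi_\pm|=q>1$.
So $f_\pm-R_\pm$ is exponentially small in a neighborhood of $\Gamma$. For
$R=(R_+-R_-)/2$ we obtain $\|R\|_\Gamma\le1+O(e^{-cM(A)})$ and
\[
|R'(0)|=M(A)+\tfrac12(\kappa_++\kappa_-)+o(1).
\]
This completes the proof.\qed

\end{document}
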